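\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\mC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Disperse Hypergraphs via Majority Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ell \geq 3$. Gishboliner and Honest proved that if every $\ell+1$ vertices of an $n$-vertex $\ell$-uniform hypergraph span $0$, $1$, $\ell$ or $\ell+1$ edges, then the hypergraph has a clique or independent set of size $\Omega(n^{1/(3\ell-1)})$. We give a short, self-contained proof of this theorem, which also improves the exponent to $1/(2\ell)$. The main idea is to extend the partition of the $\ell$-sets into edges and non-edges to all larger sets, by repeatedly taking majorities.
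\end{abstract}

\section{Introduction}

A set of vertices in a graph or hypergraph is {\em homogeneous} if it is a clique or an independent set. Erd\H{o}s and Hajnal \cite{EH} conjectured that excluding any one induced subgraph forces a graph to have a homogeneous set of polynomial size. For $\ell$-uniform hypergraphs ({\em $\ell$-graphs}) with $\ell \geq 3$, polynomial bounds are the exception. Gishboliner and Tomon \cite{GT} showed that there is exactly one such $\ell$-graph on more than $\ell$ vertices whose exclusion gives a polynomial bound, namely the $3$-graph with four vertices and two edges. We refer to \cite{CFS} for other hypergraph versions of the conjecture.

One obtains further examples by excluding all $\ell$-graphs with a given number of vertices and certain numbers of edges; see \cite{AGS,ABGMW}. This paper concerns the following class, which for $\ell=3$ is the one treated in \cite{GT}.

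\begin{definition}
For $\ell \geq 3$, an $\ell$-graph is {\em disperse} if each set of $\ell+1$ vertices contains at most one edge or at most one non-edge.
\end{definition}

Answering a question of Gishboliner and Tomon, Gishboliner and Honest \cite{GH} proved that disperse $\ell$-graphs on $n$ vertices have homogeneous sets of size $\Omega(n^{\frac{1}{3\ell-1}})$. To our knowledge, theirs is the only previous proof for general $\ell$. We give a much shorter argument, which yields the following stronger bound.

\begin{theorem}\label{thm:main}
Every disperse $\ell$-graph $G$ with $n$ vertices satisfies $\max(\alpha(G),\omega(G)) \geq (n/4)^{\frac{1}{2\ell}}$.
\end{theorem}

For large $\ell$, the exponent is within a factor of about $2$ of the truth. Indeed, as noted in \cite{GH}, partial Steiner systems are disperse, and by \cite{RS} their largest homogeneous set can have size $\tilde{O}(n^{\frac{1}{\ell-1}})$. For $\ell=3$, Theorem \ref{thm:main} raises the exponent from $\frac18$ to $\frac16$, while a construction in \cite{ABGMW} shows that it cannot exceed $\frac13$.

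Our proof rests on two structural facts. Color the edges of a disperse $\ell$-graph red and the non-edges blue. By definition, each $(\ell+1)$-set has a clear majority color, with at most one dissenting $\ell$-subset. The first fact is that if we give each $(\ell+1)$-set its majority color, then the same thing happens one level up, and so on. We write $Z-z$ for $Z \setminus \{z\}$.

\begin{theorem}\label{thm:majority}
Let $G$ be a disperse $\ell$-graph. The subsets of $V(G)$ of size at least $\ell$ can be colored red and blue so that the red $\ell$-sets are exactly the edges of $G$, and the following holds.
\begin{equation}\label{eq:majority}
\text{If $|Z| > \ell$, then at most one of the sets $Z-z$, $z \in Z$, differs in color from $Z$.} \tag{$*$}
\end{equation}
\end{theorem}

We call this the {\em majority coloring} of $G$. Note that a red set need not be a clique. The second fact is that each color is closed under overlapping unions.

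\begin{theorem}\label{thm:union}
In the majority coloring of a disperse $\ell$-graph, if $X$ and $Y$ have the same color and $|X \cap Y| \geq \ell-1$, then $X \cup Y$ also has this color.
\end{theorem}

Let us explain how our argument relates to earlier work. The plan of repeatedly splitting the vertex set into two parts, with almost all crossing $\ell$-sets of one color, and then imitating the proof that cographs satisfy $\alpha \cdot \omega \geq n$, comes from \cite{GT,GH}. The splits we use are essentially those of \cite{GH}, where they are found through a lengthy analysis of tight walks and links. That analysis is replaced here by Theorems \ref{thm:majority} and \ref{thm:union}, each proved in a few lines. The proof in \cite{GH} then runs a partition algorithm, counts the exceptional $\ell$-sets it creates, and removes them by random sampling. We instead apply the cograph induction directly to sequences of vertices, and finish with the usual greedy algorithm. No result from the literature is used in the proofs.

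Section \ref{sec:structural} contains the proofs of Theorems \ref{thm:majority} and \ref{thm:union}, and Section \ref{sec:main} that of Theorem \ref{thm:main}. In Section \ref{sec:concluding} we recover the two structure theorems of \cite{GH}. From now on, $G$ is a disperse $\ell$-graph with $\ell \geq 3$. A {\em red neighbor} of an $(\ell-1)$-set $A$ is a vertex $v \notin A$ for which $A \cup \{v\}$ is red. Passing to the complement $\overline{G}$, which is disperse as well, interchanges the colors. Hence all definitions and statements may be used with red and blue swapped.

\section{Structural Results}\label{sec:structural}

We start by constructing the majority coloring.

\begin{proof}[Proof of Theorem \ref{thm:majority}]
We color the sets in order of size. The colors of the $\ell$-sets are prescribed, and since $G$ is disperse, we can color the $(\ell+1)$-sets so that \eqref{eq:majority} holds. Now let $|Z| \geq \ell+2$, and suppose that all smaller sets have been colored in accordance with \eqref{eq:majority}. Partition $Z$ into
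$$
R = \{x \in Z : Z-x \text{ is red}\} \qquad \text{and} \qquad B = \{y \in Z : Z-y \text{ is blue}\}.
$$
For every $x \in R$ and $y \in B$, the set $Z-x-y$ differs in color from one of $Z-x$ and $Z-y$. On the other hand, applying \eqref{eq:majority} to $Z-z$ shows that each $z \in Z$ accounts for at most one such disagreement. Therefore $|R||B| \leq |R|+|B|$, that is,
$$
(|R|-1)(|B|-1) \leq 1.
$$
As $|R|+|B| \geq \ell+2 \geq 5$, this forces $|B| \leq 1$ or $|R| \leq 1$. Color $Z$ red in the first case and blue in the second.
\end{proof}

\noindent
From here on, colors always refer to the majority coloring.

\begin{proof}[Proof of Theorem \ref{thm:union}]
Say that $X$ and $Y$ are red, and put $Z = X \cup Y$. We use induction on $|Z|$. We may assume that neither of $X,Y$ contains the other, so $|Z| > \ell$.

We claim that $Z-x$ is red for some $x \in X \setminus Y$. If $X \setminus Y$ consists of a single vertex $x$, then $Z-x = Y$ is red. Otherwise $|X \setminus Y| \geq 2$, so $|X| > \ell$, and \eqref{eq:majority} gives $x \in X \setminus Y$ such that $X-x$ is red. Then $Z-x = (X-x) \cup Y$ is red by the induction hypothesis, proving the claim.

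By symmetry, $Z-y$ is red for some $y \in Y \setminus X$. Since $x \neq y$, it follows from \eqref{eq:majority} that $Z$ is red.
\end{proof}

The next lemma provides the splits. It plays the role of \cite[Lemma 3.4]{GH}.

\begin{lemma}\label{lem:split}
Let $d \geq 1$, let $W$ be a blue set, and suppose that some $(\ell-1)$-subset of $W$ has more than $d$ red neighbors in $W$. Then there is a partition $W = X \cup Y$ with $|X| > d$ and $Y \neq \emptyset$, such that every $(\ell-1)$-subset of $W$ which intersects $Y$ has at most $\ell-2$ red neighbors in $X$.
\end{lemma}

\begin{proof}
If $N$ is a non-empty set of red neighbors of an $(\ell-1)$-set $A$, then $A \cup N$ is red. This follows from Theorem \ref{thm:union}, by adding the red sets $A \cup \{v\}$, $v \in N$, one at a time. In particular, $W$ has a red subset of size greater than $d$. Let $X$ be a largest red subset of $W$, and let $Y = W \setminus X$. Then $|X| > d$, and $Y \neq \emptyset$ because $W$ is blue.

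Let $A \subseteq W$ be an $(\ell-1)$-set intersecting $Y$, and let $N$ be the set of its red neighbors in $X$. If $|N| \geq \ell-1$, then the red sets $X$ and $A \cup N$ share at least $\ell-1$ vertices. By Theorem \ref{thm:union}, their union $X \cup A$ is red, contradicting the maximality of $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix an integer $d \geq \ell$, to be chosen later. We will run the cograph induction with the following objects in place of cliques and independent sets.

\begin{definition}\label{def:nearly}
Let $S = (v_1,\dots,v_t)$ be a sequence of distinct vertices, and let $A$ be a set of $\ell-1$ terms of $S$, the last of which is $v_i$. A term $v_j$ is {\em far to the right} of $A$ if $j \geq i+d$. We call $S$ {\em nearly blue} if every such $A$ has at most $(\ell-2)t/d$ red neighbors far to its right. {\em Nearly red} sequences are defined symmetrically.
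\end{definition}

For $W \subseteq V(G)$, let $b(W)$ and $r(W)$ be the maximum lengths of a nearly blue and of a nearly red sequence in $W$, respectively. A sequence of length at most $d$ satisfies both definitions vacuously, so
\begin{equation}\label{eq:short}
b(W),\, r(W) \geq \min(|W|,d).
\end{equation}

\begin{lemma}\label{lem:product}
For every $W \subseteq V(G)$, we have $b(W) \cdot r(W) \geq |W|$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $|W| \leq d^2$, then the assertion follows from \eqref{eq:short}. So let $|W| > d^2$, and assume by symmetry that $W$ is blue. If every $(\ell-1)$-subset of $W$ has at most $d$ red neighbors in $W$, then any ordering of $W$ is nearly blue, as $d \leq |W|/d$. In this case $b(W) = |W|$ and we are done.

Otherwise, take the partition $W = X \cup Y$ given by Lemma \ref{lem:split}. Let $S_X$ and $S_Y$ be longest nearly blue sequences in $X$ and $Y$, and let $S$ consist of $S_Y$ followed by $S_X$. We claim that $S$ is nearly blue. Fix a set $A$ of $\ell-1$ terms of $S$, and let us count its red neighbors which are far to its right.
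\begin{itemize}
\item If $A \subseteq X$, then they all lie in $S_X$, and there are at most $(\ell-2)b(X)/d$ of them.
\item If $A$ intersects $Y$, then at most $\ell-2$ of them lie in $S_X$, by Lemma \ref{lem:split}. None lie in $S_Y$ unless $A \subseteq Y$, in which case at most $(\ell-2)b(Y)/d$ do.
\end{itemize}
Since $b(X) \geq d$ by \eqref{eq:short}, in both cases the count is at most $(\ell-2)(b(X)+b(Y))/d$, proving the claim. Thus $b(W) \geq b(X)+b(Y)$. Clearly $r(W) \geq \max(r(X),r(Y))$, so the induction hypothesis gives
\[
b(W)r(W) \geq b(X)r(X) + b(Y)r(Y) \geq |X|+|Y| = |W|. \qedhere
\]
\end{proof}

\noindent
It remains to extract a homogeneous set from a long sequence.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h = \max(\alpha(G),\omega(G))$. Every set of at most $\ell$ vertices is homogeneous, so we may assume that $n \geq \ell$, and then $h \geq \ell$. Set $d = h^{\ell-1}$. By Lemma \ref{lem:product} and symmetry, we may assume that there is a nearly blue sequence $(v_1,\dots,v_t)$ with $t \geq \sqrt{n}$.

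Starting with $I = \emptyset$, scan the sequence from left to right, and add $v_j$ to $I$ unless
\begin{enumerate}
\item[(a)] $j < i+d$ for some $v_i$ already in $I$, or
\item[(b)] $v_j$ is a red neighbor of an $(\ell-1)$-subset of the current set $I$.
\end{enumerate}
By (b), the final set $I$ is independent, so $|I| \leq h$. At most $hd$ terms are either added to $I$ or rejected because of (a). Every other term is a red neighbor of some $(\ell-1)$-set $A \subseteq I$, and is far to the right of $A$. As the sequence is nearly blue, we get
$$
t \leq hd + \binom{h}{\ell-1} \cdot \frac{(\ell-2)t}{d} \leq h^{\ell} + \frac{\ell-2}{(\ell-1)!} \cdot t \leq h^{\ell} + \frac{t}{2}.
$$
Hence $\sqrt{n} \leq t \leq 2h^{\ell}$, which is to say that $h \geq (n/4)^{\frac{1}{2\ell}}$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The proof of Theorem \ref{thm:majority} shows why the case $\ell=2$ has to be left out. Every graph satisfies the analogue of the disperse condition, but at the next level one can have $|R|=|B|=2$. This is what happens for the path on four vertices.

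Although we did not need them, the two structure theorems of Gishboliner and Honest \cite[Theorems 1.4 and 1.5]{GH} follow quickly from the majority coloring. A {\em tight walk} is a sequence of edges in which consecutive edges share at least $\ell-1$ vertices. Two $(\ell-1)$-sets are {\em connected} if they are equal or are contained in edges of a common tight walk. The classes of this equivalence relation are the {\em tight components}, and an $\ell$-graph with only one tight component is {\em tightly connected}.

\begin{proposition}[\cite{GH}]\label{prop:tight}
Let $G$ be a disperse $\ell$-graph with at least $\ell$ vertices. Then each tight component of $G$ has the form $\binom{U}{\ell-1}$, and $G$ and $\overline{G}$ are not both tightly connected.
\end{proposition}

\begin{proof}
We first show, by induction on $|X|$, that any two $(\ell-1)$-subsets $A,B$ of a red set $X$ are connected. This is clear if $|X|=\ell$. Otherwise, \eqref{eq:majority} gives $x \in X \setminus A$ and $y \in X \setminus B$ such that $X-x$ and $X-y$ are red. These two sets have a common $(\ell-1)$-subset, which by induction is connected to both $A$ and $B$.

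Now let $\mC$ be a tight component with more than one member, and let $U$ be the union of its members. A single tight walk traverses all edges which contain a member of $\mC$, and the union of these edges is $U$. So $U$ is red by Theorem \ref{thm:union}, and the previous paragraph gives $\mC = \binom{U}{\ell-1}$. A component with one member trivially has this form. Finally, we have just seen that if $G$ is tightly connected then $V(G)$ is red. Likewise, if $\overline{G}$ is tightly connected then $V(G)$ is blue.
\end{proof}

The proof also identifies the majority coloring: a set $X$ of size at least $\ell$ is red exactly when $G[X]$ is tightly connected, and blue exactly when $\overline{G}[X]$ is.

Let $c_\ell$ be the supremum of all $c$ such that disperse $\ell$-graphs on $n$ vertices have homogeneous sets of size $\Omega(n^c)$. The question of determining $c_\ell$ was raised in \cite{GH}. We now know that $\frac{1}{2\ell} \leq c_\ell \leq \frac{1}{\ell-1}$ and $c_3 \leq \frac13$, which suggests the following intermediate goal.

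\begin{problem}
Does $\ell \cdot c_\ell$ converge as $\ell \to \infty$? If so, where in $[\frac12,1]$ is the limit?
\end{problem}

\end{document}
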